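# Branching processes in a Cauchy random environment and the effective drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the survival probability of a branching process in an i.i.d. random environment whose associated random walk is attracted to a stable law of index 1. For a centred asymmetric walk, and under second moment conditions on the offspring laws, it is known to be proportional to the probability that the walk stays nonnegative. We find its asymptotic behaviour without these restrictions. The answer is governed by an effective drift built from truncated offspring means. There are three regimes, and for one and the same walk every index of regular variation in $[-1,0]$ can occur. In the two extreme regimes we also compute the slowly varying factor up to a constant, under a logarithmic condition.

## 1. Introduction and main results

Branching processes in random environment go back to Smith and Wilkinson [16] and to Athreya and Karlin [2]. They describe populations whose reproduction law changes at random from one generation to the next. Let $f,f_1,f_2,\dots$ be i.i.d. random probability generating functions with $0<f'(1)<\infty$. The population size is defined by $Z_0=1$ and
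$$\mathbf E[s^{Z_n}\mid f_1,\dots,f_n;Z_0,\dots,Z_{n-1}]=f_n(s)^{Z_{n-1}}.$$
Put $X=\log f'(1)$, $X_k=\log f_k'(1)$ and $S_n=X_1+\dots+X_n$. The process is called critical when the associated random walk $(S_n)$ oscillates.

The classical answer to the question of survival in the critical case is
$$\mathbf P(Z_n>0)\sim K\,\mathbf P\big(\min_{k\le n}S_k\ge0\big).\tag{1}$$
After the work of Kozlov [13] and of Geiger and Kersting [9], it was proved in [1] when $\mathbf P(S_n>0)\to\rho\in(0,1)$. Dong, Smadi and Vatutin [8] considered the Cauchy domain of attraction,
$$\lambda(x):=\mathbf P(|X|>x)=\frac{L(x)}x,\qquad \mathbf P(X>x)\sim p\lambda(x),\qquad \mathbf P(X<-x)\sim q\lambda(x),\tag{2}$$
where $L$ is slowly varying and $p+q=1$. They proved (1) when $\mathbf EX=0$ and $p\ne q$. By [3, 12], its right-hand side is then regularly varying, with index $-1$ if $p>q$ and index $0$ if $p<q$. The slowly varying factors are expressed through Spitzer series.

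The hypotheses of [8] involve $\zeta=\sum_{y\ge a}y^2f[y]/f'(1)^2$, where $a$ is fixed and $f[y]$ is the coefficient of $s^y$ in $f$. For some $\beta>0$ they require $\mathbf E(\log^+\zeta)^{1+\beta}<\infty$ if $p<q$, and $\mathbf E\zeta^\beta<\infty$ if $p>q$. In the latter case they also require a growth condition on the walk (their Condition C).

Our aim is to find the survival probability under (2) for offspring laws which may have no moment beyond the first. Then (1) is false in general. We make no assumption on $\mathbf EX$, and we allow $p=q$.

Choose $a_n$ with $n\lambda(a_n)\to1$. For $r\ge0$ let
$$\phi(r)=-\log\big(1-f(1-e^{-r})\big),\qquad X^{(r)}=r-\phi(r).$$
Up to a bounded term, $X^{(r)}$ is the logarithm of the truncated mean $\sum_y\min(y,e^r)f[y]$, and it increases to $X$. We define the *effective drift* $b$ and the *maximal loss* $Y$ by
$$b(x)=\mathbf E\max(X^{(x)},-x),\qquad Y=\sup_{r\ge0}\{\phi(r)-(r-X)^+\}.$$
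Up to a bounded factor, $e^{-Y}$ is the fraction of the mean $e^X$ that remains after truncating the offspring number at $\max(1,e^X)$.

**Condition T.** $\mathbf P(Y>x)=o(\lambda(x))$ as $x\to\infty$.

The regime is determined by
$$\gamma=\lim_{x\to\infty}b(x)/L(x)\in[-\infty,+\infty].\tag{3}$$
If $\mathbf EX=0$ and $p>q$, then $\gamma=-\infty$ for every offspring law (see Section 4.4). When $\gamma$ is infinite, fix $x_0>0$ such that $b$ does not vanish on $[x_0,\infty)$, and put
$$\kappa(x)=\begin{cases}\mathbf P(X>x),&\gamma=-\infty,\\ \mathbf P(1-f(0)<e^{-x}),&\gamma=+\infty,\end{cases}\qquad \Phi(x)=\exp\int_{x_0}^{\max(x,x_0)}\frac{\kappa(u)}{|b(u)|}\,du .$$
Define $x_t$, $t\ge0$, by $\int_{x_0}^{x_t}du/|b(u)|=t$.

When $\gamma=-\infty$ the population survives thanks to one large jump of the walk, as in the subcritical model of Vatutin and Zheng [18]. The next condition, used only in this case, ensures that a small population can profit from such a jump.

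**Condition J.** Under $\mathbf P(\cdot\mid X>x)$, as $x\to\infty$,

- if $\Phi$ is unbounded, $\Phi(\phi(x))/\Phi(x)\to0$ in probability;
- if $\Phi$ is bounded, $\phi(x)$ converges in law to a finite random variable.

**Theorem 1.** *Assume (2), (3) and Condition T.*

*(a) If $\gamma=-\infty$, $p>0$ and Condition J holds, then $\mathbf P(Z_n>0)\sim\mathbf P(X>x_n)\,\ell(n)$.*

*(b) If $\gamma$ is finite and $pq>0$, then $\mathbf P(Z_n>0)$ is regularly varying with index $-\theta$, where $\theta$ is the unique root in $(0,1)$ of*
$$\gamma=p\,D(1-\theta)-q\,D(\theta),\qquad D(s)=\Gamma'(s)/\Gamma(s)-\Gamma'(1).\tag{4}$$

*(c) If $\gamma=+\infty$ and $q>0$, then $\mathbf P(Z_n>0)\sim1/\ell(n)$.*

*In (a) and (c), $\ell$ is slowly varying. It has a positive finite limit if $\Phi$ is bounded, and $\log\ell(n)\sim\log\Phi(a_n)$ otherwise.*

No regularity of $b$ is assumed in (a) and (c). If $|b|$ is slowly varying, then $x_n\sim n|b(x_n)|$ and the index in (a) is $-1$. Our second result identifies $\ell$.

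**Theorem 2.** *In case (a) or (c), suppose that $\Phi$ is unbounded and that $L(x)/|b(x)|=O((\log x)^{-\beta})$ for some $\beta>1/2$. In case (a) suppose also that, for some $c_1>0$,*
$$\mathbf E\big[\min\{\Phi(\phi(x)),\Phi(x)\}\,\big|\,X>x\big]=O(\Phi(x)^{1-c_1}).\tag{5}$$
*Then $\ell(n)\sim K\Phi(a_n)$ for some $K\in(0,\infty)$.*

**Remark 1.** The hypotheses of [8] imply those of Theorem 1(a) and (5) when $p>q$, and those of Theorem 1(c) when $p<q$. In both cases $b(x)\sim(q-p)l^*(x)$, where $l^*(x)=\int_x^\infty\lambda(u)\,du$. So Theorem 1 gives back the two asymptotic forms of [8]. Theorem 2 computes their slowly varying functions up to a constant as soon as $L(x)/l^*(x)=O((\log x)^{-\beta})$ with $\beta>1/2$. We do not reprove (1), which cannot hold in our generality, as the following example shows.

**Example 1.** Let $\alpha>0$ and $\mathbf EX=0$, and let (2) hold with equalities for large $x$, with $L(x)=\alpha(\log x)^{-\alpha-1}$. Given $X$, let the offspring law be mixed Poisson with parameter $e^XV$. Here $V\in\{0\}\cup[1,\infty)$ has a fixed law with $\mathbf EV=1$ and $\mathbf E[V;V\le e^y]=e^{-\varrho(y)}$ for large $y$. If $\varrho(y)=c(\log y)^{-\alpha}$ with $c\ge0$, then
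$$\mathbf P(Z_n>0)\sim\begin{cases}K(\log n)^{-\alpha q/(q-p-c)},&c<q-p,\\[2pt] Kn^{-1}(\log n)^{\alpha p/(c+p-q)-1},&c>q-p,\ p>0.\end{cases}$$
If $0<p<q$ and $\varrho(y)=(q-p)(\log y)^{-\alpha}-\gamma L(y)$, then case (b) occurs with any prescribed real $\gamma$. Thus a single walk produces every index in $[-1,0]$.

We do not treat oscillating ratios $b/L$. The slowly varying factor remains unidentified in case (b), and is known only on the logarithmic scale when the hypotheses of Theorem 2 fail.

Our proofs replace the walk by two monotone Markov chains. The first is the dual process of Smith and Wilkinson [16]. The second is made of the inverse iterates familiar from the Seneta–Heyde theorem [11]. We study them by Lyapunov functions, a standard method for Lamperti's problem; see [7], and [10] for jumps with tail index in $(1,2)$. Case (b) is related to the self-similar limits of [4]. For the walk itself, the roles of the truncated mean and of its ratio to the tail are known from [3, 17].

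Section 2 introduces the two chains and estimates their increments. The Lyapunov functions are constructed in Section 3. Section 4 proves the theorems and justifies Remark 1 and Example 1.

## 2. Estimates for two associated Markov chains

We assume (2), (3) and Condition T from now on. The letters $C,c$ denote positive constants which may change from line to line, and $[y]_x=\max(-x,\min(y,x))$. We use Karamata's theorem and Potter's bounds [6] freely.

By convexity, $X^{(r)}=\log\frac{1-f(s)}{1-s}$, with $s=1-e^{-r}$, is nondecreasing in $r$. Hence $\phi$ is an increasing $1$-Lipschitz bijection from $[0,\infty)$ onto $[\phi(0),\infty)$. Moreover $Y=\phi(X^+)-X^-<\infty$, and
$$(r-X)^+\le\phi(r)\le(r-X)^++Y.\tag{6}$$
Let $\psi=\phi^{-1}$ on $[\phi(0),\infty)$ and $\psi=0$ on $[0,\phi(0))$. With $\phi_k,\psi_k$ built from $f_k$, define
$$R_k=\phi_k(R_{k-1}),\qquad H_k=\psi_k(H_{k-1}).$$
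Both chains are nondecreasing functions of their starting point, and $0$ is absorbing for $H$. A subscript on $\mathbf P$ or $\mathbf E$ gives the starting point. By default $R_0=0$, and $H_0$ is an independent standard exponential variable.

**Lemma 1.** *We have $u_n(r):=\mathbf E[1-(1-e^{-r})^{Z_n}]=\mathbf E_re^{-R_n}$ and $\mathbf P_x(H_n>0)=\mathbf P(R_n<x)$. In particular,*
$$u_n:=\mathbf P(Z_n>0)=\mathbf Ee^{-R_n}=\mathbf P(H_n>0).$$

*Proof.* We have $1-f_1\circ\dots\circ f_n(1-e^{-r})=\exp(-\phi_1\circ\dots\circ\phi_n(r))$. Since $\psi(x)>r$ is equivalent to $x>\phi(r)$, we also have $H_n>0$ if and only if $H_0>\phi_1\circ\dots\circ\phi_n(0)$. It remains to reverse the order of the i.i.d. maps. ∎

Put $G_n(r)=\sum_{k=0}^nu_k(r)$ and $G_n=G_n(0)$. The function $G_n(\cdot)$ is nonincreasing, and $G_n\le G_{n+m}\le G_m+\mathbf EG_n(R_m)$. Therefore
$$(G_n-G_n(y))\,\mathbf P(R_m\ge y)\le G_m\qquad\text{for all }m,n,y.\tag{7}$$

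To treat both chains together, let $(\xi,F,\chi)$ stand for $(R,\phi,-X)$ or $(H,\psi,X)$, and put $W=|X|+Y$. Then
$$|F(x)-x|\le W,\qquad |F(x)-(x+\chi)^+|\le Y\ \text{ on }\{Y<x\}.\tag{8}$$
For $\phi$ this follows from (6). For $\psi$, (6) gives $\psi(x)\le(x+X)^+$ always, and $\psi(x)\ge x+X-Y$ when $Y<x$.

By Condition T, for each fixed $\delta>0$,
$$\begin{gathered}\mathbf P(W>x)\sim\lambda(x),\qquad \mathbf E\min(W,x)^2\sim2xL(x),\\ \mathbf E\min(Y,x)^2=o(xL(x)),\qquad \mathbf E[\min(Y,x);W>\delta x]=o(L(x)).\end{gathered}\tag{9}$$
For each $\eta>0$, uniformly in $1/\log x\le\delta\le1$,
$$\mathbf E\Big[\min(W,x)\min\Big(1,\frac W{\delta x}\Big)\Big]=\frac{\mathbf E\min(W,\delta x)^2}{\delta x}+\int_{\delta x}^x\mathbf P(W>u)\,du\le C\delta^{-\eta}L(x).\tag{10}$$
Let $v(x)=\mathbf E[F(x)-x]_x$ be the truncated drift of $\xi$.

**Lemma 2.** *(i) The function $b$ is continuous, and $b(y)\ge b(x)-\int_x^y\mathbf P(W>u)\,du$ for $y\ge x$.*

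*(ii) For $R$ we have $v=-b$. For $H$ and $0<\delta\le1/2$,*
$$b((1-\delta)x)-E\le v(x)\le b((1+\delta)x)+E,$$
*where $E=2\mathbf E[\min(Y,x);W>\delta x]+\delta x\,\mathbf P(W>x/2)$. In particular $v/L$ tends to $-\gamma$ for $R$ and to $\gamma$ for $H$.*

*Proof.* We have $b(x)=\mathbf E[X^{(x)}]_x$, where $X^{(r)}$ is continuous and nondecreasing in $r$, and $|X^{(r)}|\le W$. This gives (i) and the statement for $R$.

Put $x_\pm=(1\pm\delta)x$. If $W\le\delta x$, then $\psi(x)\in[x_-,x_+]$, and $\psi(x)-x=X^{(\psi(x))}$ lies between $X^{(x_-)}$ and $X^{(x_+)}$. On every event, (6) and (8) give
$$[X^{(x_-)}]_x-2\min(Y,x)\le[\psi(x)-x]_x\le[X]_x\le[X^{(x_+)}]_x+2\min(Y,x).$$
We use this when $W>\delta x$. Changing the truncation level from $x$ to $x_\pm$ changes the expectations by at most $\delta x\,\mathbf P(W>x/2)$. The last assertion follows from (9), since $\delta$ is arbitrary. ∎

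## 3. Lyapunov functions

Put
$$\mathcal Ag(x)=\mathbf Eg(F(x))-g(x),\qquad \bar{\mathcal A}g(x)=\mathbf Eg(\min(F(x),2x))-g(x),$$
and $T_z=\min\{k\ge0:\xi_k\le z\}$.

**Lemma 3.** *Let $g\ge0$ be nondecreasing and regularly varying with index in $[0,1)$. Suppose that $g(z+)>0$ and $\mathcal Ag\le-c\lambda g$ on $(z,\infty)$. Then, for $x,y>z$ and large $n$,*
$$\mathbf P_y\Big(\sup_{k\le T_z}\xi_k\ge x\Big)\le\frac{g(y)}{g(x)},\qquad \mathbf P_y(T_z>n)\le\frac{Cg(y)}{g(a_n)},\qquad \mathbf E_y\sum_{k<T_z}e^{-\xi_k}\le Cg(y).$$

*Proof.* The stopped process $g(\xi_k)$ is a supermartingale, and $\mathbf E_y\sum_{k<T_z}(\lambda g)(\xi_k)\le Cg(y)$. This gives the first and third bounds. Since $\lambda g$ has negative index, it is at least $cg(a_n)/n$ on $(z,a_n)$. So the mean exit time from this interval is at most $Cng(y)/g(a_n)$. Markov's inequality and the first bound give the second. ∎

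For a nondecreasing $g\ge0$ which is regularly varying with index less than 1, $\mathcal Ag$ is bounded above on $[0,z]$. This has two consequences.

- For $R$, if $\mathcal Ag\le0$ on $(z,\infty)$, then $\mathbf P(R_k\le z)\le e^zu_k$ gives
$$\mathbf Eg(R_n)\le CG_n.\tag{11}$$
- For $H$, if $q>0$, then
$$\mathcal A\mathbf 1_{(0,\infty)}(x)\le-\mathbf P(\phi(0)>x)\le-c\lambda(x),\qquad x>0.\tag{12}$$
So adding a large multiple of $\mathbf 1_{(0,\infty)}$ to $g$ extends either of the inequalities $\mathcal Ag\le0$ and $\mathcal Ag\le-c\lambda g$ from $(z,\infty)$ to $(0,\infty)$.

**Lemma 4.** *If $v(x)\ge0$ for large $x$, then $\mathbf P_y(T_{y/2}\le n)\le Cn\lambda(y)$ for large $y$ and all $n$.*

*Proof.* Let $g(x)=g_0(x/y)$, where $g_0$ is smooth, nonincreasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $x>y/2$, Taylor's formula gives
$$\mathcal Ag(x)\le g'(x)v(x)+C\,\mathbf E\min(W/y,1)^2\le C\lambda(y).$$
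Apply optional stopping at $\min(n,T_{y/2})$. ∎

The next lemma is the main tool when $\gamma$ is infinite. In cases (a) and (c) we have $\kappa\sim p\lambda$ and $\kappa\sim q\lambda$ respectively, the latter by (6) at $r=0$. So $\Phi$ is slowly varying.

**Lemma 5.** *Let $\xi=R$ in case (a) with $\Phi$ unbounded, and let $\xi=H$ in case (c). For every $c_0\in(0,1)$ there are nondecreasing slowly varying functions $g_\pm$, vanishing at $0$ and at least $1$ on $(0,\infty)$, with the following properties for all large $z$.*

*(i) $\mathcal Ag_-\le-c\lambda g_-$ on $(z,\infty)$.*

*(ii) For $z<y\le y'$,*
$$\mathbf P_y\big(\xi\text{ enters }[y',\infty)\text{ before }[0,z]\big)\ge\frac{g_+(y)-g_+(z)}{g_+(2y')}>0.$$

*(iii) For $0<y\le x$,*
$$c\Big(\frac{\Phi(x)}{\Phi(y)}\Big)^{1-c_0}\le\frac{g_-(x)}{g_-(y)}\le\frac{\Phi(x)}{\Phi(y)}.$$
*Moreover $g_+\le C\Phi^{1+c_0}$, and $g_-=o(\Phi)$ if $\Phi$ is unbounded.*

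*Under the hypotheses of Theorem 2 there are also nondecreasing functions $h_\pm\sim\Phi$, vanishing at $0$, such that $\mathcal Ah_-\le0$ on $(z,\infty)$ and (ii) holds for $h_+$.*

*Proof.* We carry out one construction for two choices of a function $\delta(x)$. The first is a small constant. The second, under the hypotheses of Theorem 2, is $(\log x)^{-\beta}$, where we may assume $\beta\le1$. Fix $\eta\in(0,1/4)$, with $\beta(2-2\eta)>1$ for the second choice, and put
$$\Delta(x)=\delta(x)^{1-2\eta},\qquad \varepsilon(x)=\sup_{u\ge\sqrt x}\frac{L(u)}{|b(u)|}.$$
For both choices, $\varepsilon\delta^{-\eta}=o(\Delta)$.

*Step 1: construction.* Starting from a large $y_0$, let $y_{j+1}=y_j(1+2\delta(y_j))$. For $j\ge2$, let $\overline w_j$ and $\underline w_j$ be the supremum and the infimum of $x\kappa(x')/|b(x'')|$ over $x,x',x''\in[y_{j-2},y_{j+2}]$. Let $w_\pm$ interpolate linearly the values
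$$w_+(y_j)=(1+\Delta(y_j))\overline w_j,\qquad w_-(y_j)=(1-\Delta(y_j))\underline w_j.$$
Put $g_\pm(0)=0$ and $g_\pm(x)=\exp\int_{y_2}^{\max(x,y_2)}w_\pm(u)\,du/u$ for $x>0$. For large $x$ and all $x',x''\in[(1-\delta)x,(1+\delta)x]$,
$$w_-(x)\le\Big(1-\frac\Delta2\Big)\frac{x\kappa(x')}{|b(x'')|},\qquad w_+(x)\ge\Big(1+\frac\Delta2\Big)\frac{x\kappa(x')}{|b(x'')|}.\tag{13}$$

Let $w(x)=x\kappa(x)/|b(x)|$, so that $w_-\le w\le w_+$. We claim that, for large $y$ and with $C$ independent of $\delta$,
$$\int_y^{2y}(w_+-w_-)\frac{du}u\le C\Delta(y)\sup_{[y/4,8y]}w\le C\Delta(y)\int_{y/8}^{16y}w\,\frac{du}u.\tag{14}$$
By Lemma 2(i), the positive variation of $1/b$ on $[y/4,8y]$ is at most $C\int\lambda/b^2=o(\sup1/|b|)$. So on this interval each of $x$, $\kappa$ and $1/|b|$ has total variation at most a constant times its supremum. Hence $\sum_j(\overline w_j-\underline w_j)\le C\sup w$, the sum being over the $O(1/\delta)$ indices involved. Since the mesh is $O(\delta y)$, the first inequality follows. Lemma 2(i) also shows that $|b|\le2|b(u)|$ on one of the intervals $[u/2,u]$ and $[u,2u]$. This gives the second inequality.

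For a small constant $\delta$, summing (14) over dyadic intervals and using (13) gives (iii). For the second choice of $\delta$, we get
$$\int^\infty(w_+-w_-)\frac{du}u\le C\sum_kk^{-\beta(2-2\eta)}<\infty.$$
So in that case $g_\pm/\Phi$ have positive finite limits.

*Step 2: expansion.* Let $g=g_\pm$, and evaluate $\delta$ and $\varepsilon$ at a large point $x$. We have $w_\pm\le C\varepsilon$ on $[\delta x,\infty)$, and $|w_\pm'|\le C\varepsilon/(\delta x)$ on $[x/2,2x]$. Write $y=F(x)$ and
$$\frac{g(y)}{g(x)}-1=\frac{w_\pm(x)}x[y-x]_x-\Big(1-\frac{g(y)}{g(x)}\Big)\mathbf 1_{\{y<\delta x\}}+\mathcal R .$$
If $W\le x/2$, Taylor's formula gives $|\mathcal R|\le C\varepsilon\frac Wx\min(1,\frac W{\delta x})$. If $W>x/2$, the bound on $w_\pm$ gives $|\mathcal R|\le C\varepsilon(\log(1/\delta)+\sqrt{W/x})$. By (10), $\mathbf E|\mathcal R|\le C\varepsilon\delta^{-\eta}\lambda(x)$. Thus
$$\frac{\mathcal Ag(x)}{g(x)}=\frac{w_\pm(x)v(x)}x-\mathbf E\Big[1-\frac{g(F(x))}{g(x)};F(x)<\delta x\Big]+o(\Delta\kappa(x)),\tag{15}$$
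and the same holds for $\bar{\mathcal A}$. By Lemma 2(ii) and (10), up to factors $1+o(\Delta)$, $v(x)$ lies between the extreme values of $|b|$ on $[(1-\delta)x,(1+\delta)x]$. So (13) controls the first term of (15).

*Step 3: the lower bound.* The event $F(x)<\delta x$ implies $X>(1-\delta)x$ for $R$. For $H$ it implies $x<\phi(\delta x)\le\phi(0)+\delta x$. In both cases its probability is at most $\kappa((1-\delta)x)$. Hence
$$\bar{\mathcal A}g_+\ge\tfrac14\Delta\kappa g_+\qquad\text{for large }x.$$
Until the exit from $(z,y')$, the process $g_+(\min(\xi_k,2y'))$ is therefore a bounded submartingale whose drift is bounded away from $0$. The exit time is finite, and optional stopping gives (ii). For the second choice of $\delta$, we take for $h_+$ the appropriate multiple of $g_+$.

*Step 4: the upper bound.* Let $A_x=\{X>x\}$ for $R$ and $A_x=\{\phi(0)>x\}$ for $H$, so that $\mathbf P(A_x)=\kappa(x)$. When $F(x)\ge\delta x$ we have $1-g_-(F(x))/g_-(x)\le C\varepsilon\log(1/\delta)$. So (15) gives, for large $x$,
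$$\mathcal Ag_-(x)\le-\tfrac14\Delta\kappa(x)g_-(x)+\mathbf E[\min\{g_-(F(x)),g_-(x)\};A_x].$$
For $H$ the last term vanishes. For $R$ and constant $\delta$, it is $o(\kappa g_-)$ by Condition J and (iii). This proves (i).

For $R$ and the second choice of $\delta$, the last term is $O(\kappa\Phi^{1-c_1})$ by (5). We then add to $g_-$ the function obtained from a constant $\delta$ with $c_0<c_1$. By (i) and (iii), the sum satisfies $\mathcal Ag\le0$ for large $x$, and the added function is $o(\Phi)$. Normalizing gives $h_-$. ∎

For finite $\gamma$, powers suffice. Put $(p',q',\gamma')=(p,q,\gamma)$ for $H$, and $(p',q',\gamma')=(q,p,-\gamma)$ for $R$.

**Lemma 6.** *In case (b), let $g(x)=x^s$ with $0<s<1$. Then*
$$\frac{\mathcal Ag(x)}{\lambda(x)g(x)}\to s\{\gamma'-p'D(1-s)+q'D(s)\}.$$
*The limit is negative if $s<\theta$ for $H$, and if $s<1-\theta$ for $R$.*

*Proof.* Let $\Xi(u)=((1+u)^+)^s-1-s[u]_1$. Then
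$$\mathcal Ag(x)/g(x)=sv(x)/x+\mathbf E\,\Xi(F(x)/x-1).$$
The events $W\le\delta x$ and $W>x/\delta$ contribute $O(\delta+\delta^{1-s})\lambda(x)$ to the expectation. On the remaining event, (8) and Condition T allow us to replace $F(x)/x-1$ by $\chi/x$, with an error $o(\lambda(x))$. Hence the expectation divided by $\lambda(x)$ tends to $\int_0^\infty\{p'\Xi(u)+q'\Xi(-u)\}u^{-2}du$.

We integrate by parts and use $D(s)=\int_0^1\frac{1-t^{s-1}}{1-t}\,dt$. This gives
$$\int_0^\infty\frac{\Xi(u)}{u^2}du=s\int_0^\infty\frac{(1+u)^{s-1}-\mathbf 1_{\{u<1\}}}u\,du=-sD(1-s),$$
$$\int_0^\infty\frac{\Xi(-u)}{u^2}du=s\int_0^1\frac{1-(1-u)^{s-1}}u\,du=sD(s).$$
Finally, $D$ is increasing and $D(0+)=-\infty$. So the expression in braces increases from $-\infty$ to $+\infty$. Its root is $\theta$ for $H$ and $1-\theta$ for $R$. ∎

## 4. Proof of Theorems 1 and 2

### 4.1. The case $\gamma=+\infty$

Let $\pi(y)=\mathbf P(\sup_kH_k\ge y)$. By Lemma 5, (12) and the strong Markov property, for $z<y\le y'$,
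$$\pi(y)\le\frac C{g_-(y)},\qquad \pi(y')\ge\pi(y)\frac{g_+(y)-g_+(z)}{g_+(2y')}.\tag{16}$$
In particular $\sqrt y\,\pi(y)\to\infty$. We first show that $u_n\sim\pi(a_n)$ and that $\pi$ is slowly varying.

Let $\tau$ be the exit time of $H$ from $(0,y)$, and fix $M>0$. The inequality $\sqrt{1+u}\ge1+u/2-u^2/2$ on $[-1,1]$ gives
$$\bar{\mathcal A}\sqrt{\cdot}\,(x)\ge\frac{v(x)/2-CL(x)}{\sqrt x}\ge\frac{2ML(x)}{\sqrt x}$$
for large $x$. Let $g(x)=\sqrt{\min(x,2y)}-C_M\mathbf 1_{\{x>0\}}$. By (12), for a suitable $C_M$ and all large $y$, we have $\mathcal Ag\ge ML(y)/\sqrt y$ on $(0,y)$. Optional stopping yields
$$ML(y)y^{-1/2}\,\mathbf E\tau\le\sqrt{2y}\,\pi(y)+C_M.$$
Since $M$ is arbitrary, $\mathbf E\tau=o(\pi(y)/\lambda(y))$.

Now $u_n\le\pi(y)+\mathbf E\tau/n$, while Lemma 4 gives $u_n\ge\pi(y)(1-Cn\lambda(y))$. So, for all fixed $M,M'>0$,
$$(1-C/M-o(1))\,\pi(Ma_n)\le u_n\le(1+o(1))\,\pi(M'a_n).$$
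Taking $M'=2M$ with $M$ large shows that the monotone function $\pi$ is slowly varying. It then follows that $u_n\sim\pi(a_n)$.

Put $\ell(n)=1/\pi(a_n)$. By (16) and Lemma 5(iii), for every $c_0\in(0,1)$,
$$c\,\Phi(a_n)^{1-c_0}\le\ell(n)\le C\,\Phi(a_n)^{1+c_0}.$$
As $\pi$ is monotone, this proves Theorem 1(c).

Under the hypotheses of Theorem 2, (16) also holds with $h_\pm$. Thus $\pi\Phi$ is bounded, and
$$\liminf_{y'\to\infty}\pi(y')\Phi(y')\ge\pi(y)(h_+(y)-h_+(z))>0.$$
Letting $y\to\infty$ shows that the lower limit of $\pi\Phi$ is at least its upper limit. This proves Theorem 2 in case (c).

### 4.2. The case $\gamma=-\infty$

Let $t(x)=\int_{x_0}^xdu/|b(u)|$. By (3), $t(x)\lambda(x)\to0$. Hence $n\lambda(x_n)\to0$, and $x_n\ge a_n$ for large $n$. Moreover,
$$\sum_{k\le n}\kappa(x_k)=\log\Phi(x_n)+O(1),\qquad \Phi(x_n)\sim\Phi(a_n).\tag{17}$$
The first relation holds because $\log\Phi(x_n)=\int_0^n\kappa(x_s)\,ds$. For the second, $\log(\Phi(x_n)/\Phi(a_n))$ is at most $\int_0^1\min\{n\lambda(a_n),n\lambda(x_{ns})\}\,ds$, which tends to $0$ by dominated convergence.

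In this subsection we write $x=x_n$, fix $\delta\in(0,1)$, and put $\sigma=\min\{k\ge1:X_k>\delta x\}$.

**Lemma 7.** *We have $\max_{k\le n}|R_k-x_k|/x\to0$ in probability, and $x_{sn}\ge(s-o(1))x$ uniformly in $s\in[0,1]$. For large $n$, with an absolute constant $C$,*
$$\mathbf P(R_k\le x/8\text{ for some }k\in[n/2,n]\text{ with }k<\sigma)\le C\delta n\lambda(x).$$

*Proof.* The function $\bar v(r)=\mathbf E[\phi(r)-r]_{\delta x}$ is nonincreasing. It satisfies $|\bar v|\le\mathbf E\min(W,x)=o(x)$ and $|\bar v(r)-v(r)|\le C|\int_r^{\delta x}\lambda|$. By Fubini's theorem,
$$\int_0^n|\bar v(x_s)-v(x_s)|\,ds\le C\int_{x_0}^x\lambda(u)t(u)\,du+Cn\int_{\delta x}^x\lambda(u)\,du=o(x).$$
Hence $x_s=\int_0^s\bar v(x_u)\,du+o(x)$ uniformly in $s\le n$. This integral is concave in $s$, which gives the second assertion.

Let $\bar R_0=0$ and $\bar R_k=\bar R_{k-1}+[\phi_k(\bar R_{k-1})-\bar R_{k-1}]_{\delta x}$. By (6) and induction, $R_k\ge\bar R_k$ for $k<\sigma$. The two chains agree up to time $n$ with probability tending to $1$. Write $\bar R_k=\sum_{j<k}\bar v(\bar R_j)+M_k$, where $M$ is a martingale, and put $M^*=\max_{k\le n}|M_k|$. By (9), $\mathbf EM_n^2\le3\delta x^2n\lambda(x)$ for large $n$.

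Given $k$, let $i<k$ be the last index with $\bar R_i\le x_{i+1}$. For $i<j<k$ we have $\bar v(\bar R_j)\le\int_j^{j+1}\bar v(x_s)\,ds$. Therefore $\bar R_k\le x_k+2M^*+o(x)$. In the same way, using the last $i<k$ with $\bar R_i\ge x_i$, or $i=0$ if there is none, we get $\bar R_k\ge x_k-2M^*-o(x)$. The terms $o(x)$ are deterministic.

For $k\ge n/2$, the inequality $\bar R_k\le x/8$ thus forces $M^*\ge x/8$. Doob's inequality completes the proof. ∎

Let $\tilde u_k(r)=\mathbf E_r[e^{-R_k};\sigma>k]$. Decomposing according to the last $j\le n$ with $X_j>\delta x$, we obtain
$$u_n=\tilde u_n(0)+\sum_{k=0}^{n-1}\mathbf E[\tilde u_k(\phi(R_{n-k-1}));X>\delta x],\tag{18}$$
where $(\phi,X)$ is independent of $R$.

The sequence $\tilde u_k(0)=\mathbf P(Z_k>0,\sigma>k)$ is nonincreasing. We apply the strong Markov property at the first $k\ge n/2$ with $R_k\le x/8$. By Lemma 7,
$$\tilde u_n(0)\le\frac2n\sum_{n/2\le k\le n}\tilde u_k(0)\le\frac2n\big\{C\delta n\lambda(x)G_n+(n+1)e^{-x/8}\big\}\le C\delta\lambda(x)G_n .$$
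Taking $\delta=1/2$ in (18) now gives
$$u_n\le C\lambda(x_n)G_n.\tag{19}$$
So $nu_n=o(G_n)$, and $G_n$ is slowly varying.

We refine (18) for an arbitrary $\delta$. Fix $\eta\in(0,1/4)$. We use four facts.

1. Uniformly in $r$, $\sum_{k\le n}(u_k(r)-\tilde u_k(r))\le\mathbf P(\sigma\le n)G_n=o(G_n)$.
2. Uniformly in $r$, $\sum_{\eta n<k\le n}u_k(r)=o(G_n)$, by slow variation.
3. By Lemma 4, $G_n(\eta x)\le Cn\lambda(\eta x)G_n+(n+1)e^{-\eta x/2}=o(G_n)$.
4. By Lemma 7, uniformly in $k\le\eta n$, $R_{n-k-1}\in[(1-2\eta)x,(1+\eta)x]$ with probability tending to $1$.

Put $x_-=(1-3\eta)x$ and $x_+=(1+\eta)x$. If $X\le x_-$, then $\phi((1-2\eta)x)\ge\eta x$, so this event is negligible in (18) by facts 2–4. We conclude that
$$\begin{aligned}u_n&\le\mathbf E[G_n(\phi(x_-));X>x_-]+(C\delta+o(1))\lambda(x)G_n,\\ u_n&\ge\mathbf E[G_n(\phi(x_+));X>x_+]-o(\lambda(x)G_n).\end{aligned}\tag{20}$$

Suppose that $\Phi$ is bounded. By (17) and (19), $G_\infty<\infty$. So $G_n(\cdot)$ converges uniformly to a bounded, continuous, positive function $G_\infty(\cdot)$. Let $\mu$ be the limit law in Condition J. Letting $n\to\infty$ and then $\delta,\eta\to0$ in (20), we get
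$$u_n\sim\kappa(x_n)\int G_\infty(r)\,\mu(dr).$$

Suppose now that $\Phi$ is unbounded. By (11) for $g_-$ and Lemma 7, $G_n\to\infty$. By (7), $G_n-G_n(z)$ is bounded for fixed $z$. So Lemma 3 gives, uniformly in $y$,
$$G_n(y)\ge\mathbf P_y(T_z\le n/2)\,G_{\lfloor n/2\rfloor}(z)\ge\Big(1-\frac{Cg_-(y)}{g_-(a_n)}-o(1)\Big)G_n .$$
By (17) and Lemma 5(iii), $g_-(a_n)\sim g_-(x_\pm)$. By Condition J, $g_-(\phi(x_\pm))/g_-(x_\pm)\to0$ in probability given $X>x_\pm$. Hence (20) yields
$$u_n\sim\kappa(x_n)G_n.$$
Take $\ell(n)=G_n$. Then $\log G_n-\log G_{n-1}\sim\kappa(x_n)$, and (17) completes the proof of Theorem 1(a).

Finally, assume the hypotheses of Theorem 2. By (11) for $h_-$ and Lemma 7, $\liminf G_n/\Phi(x_n)>0$. Fix a large $m$ and put $y=x_m/2$. By Lemmas 5 and 4,
$$\mathbf P_y(T_z>n)\ge(1-o(1))\frac{h_+(y)-h_+(z)}{\Phi(x_n)}.$$
By Lemma 3, $G_n(y)\le\mathbf P_y(T_z\le n)G_n+Cg_-(y)$. Together with (7), these bounds give
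$$\limsup_{n\to\infty}\frac{G_n}{\Phi(x_n)}\le\frac{G_m/\mathbf P(R_m\ge y)+Cg_-(y)}{h_+(y)-h_+(z)}.$$
The right-hand side is finite, and it equals $(1+o(1))G_m/\Phi(x_m)+o(1)$ as $m\to\infty$. So $G_n/\Phi(x_n)$ has a positive finite limit. In view of (17), Theorem 2 is proved.

### 4.3. The case of finite $\gamma$

By Lemma 6, Lemma 3 applies to $R$ with $g(x)=x^s$, $s<1-\theta$, and large $z$. By (12), it applies to $H$ with $g(x)=x^s+C\mathbf 1_{\{x>0\}}$, $s<\theta$, and $z=0$. Lemma 1 then bounds $u_n$ from above, and shows that $\mathbf P(R_n\ge ca_n)\ge1/2$ for a small $c$. With (11) we obtain
$$u_n\le n^{-\theta+o(1)},\qquad G_n\ge n^{1-\theta-o(1)}.\tag{21}$$
It is therefore enough to prove that $u_n$ is regularly varying, since (21) then determines the index.

Fix $s<\min(\theta,1-\theta)$ and the corresponding $g$ and $z$ for each chain. Write $T=T_z$.

**Lemma 8.** *Under $\mathbf P_x$, as $x\to\infty$, $\lambda(x)T$ converges in law to a random variable with values in $(0,\infty)$.*

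*Proof.* Put $N=1/\lambda(x)$ and fix $\eta\in(0,1)$. For $y\in(\eta x,x/\eta)$ let
$$Q(y)=\{F(y)-(y+\chi)^+\}\mathbf 1_{\{Y\le\eta x/2\}}.$$
By (8), $|Q(y)|\le\min(Y,x)$. Also, $Q(y)$ differs from $[F(y)-y]_y-[\chi]_y$ only when $W>\eta x/2$, and then by at most $C\min(Y,x)$. By (2), (9) and Lemma 2, uniformly in $y$,
$$\mathbf EQ(y)=-\mathbf E[\chi]_x+L(x)\{B(y/x)+o(1)\},\qquad B(u)=\gamma'-(p'-q')\log u.$$
Extend $B$ from $[\eta,1/\eta]$ to a bounded Lipschitz function on $\mathbb R$. For the remaining real $y$, set $Q(y)=-\mathbf E[\chi]_x+L(x)B(y/x)$.

Define $\xi_0'=x$ and $\xi_k'=\xi_{k-1}'+\chi_k+Q_k(\xi_{k-1}')$. For fixed $t$, with probability tending to $1$ we have $Y_k\le\eta x/2$ for all $k\le Nt$. On this event, and up to time $Nt$, the chains $\xi$ and $\xi'$ agree before leaving $(\eta x,x/\eta)$, and they leave it at the same time.

By (9), the martingale part of $\sum_{k\le Nt}Q_k(\xi_{k-1}')$ has variance $o(x^2)$. Since $NL(x)=x$, we get
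$$\frac{\xi'_{\lfloor Nt\rfloor}}x=1+\frac1x\sum_{k\le Nt}(\chi_k-\mathbf E[\chi]_x)+\int_0^tB\Big(\frac{\xi'_{\lfloor Nu\rfloor}}x\Big)du+o(1),$$
locally uniformly in $t$, in probability.

By (2), the normalized sum converges in the Skorokhod $J_1$ topology to a $1$-stable Lévy process [15]. For Lipschitz $B$, the solution $y$ of $y(t)=c(t)+\int_0^tB(y(u))\,du$ is a $J_1$-continuous function of the path $c$ [14, Theorem 4.1]. Thus $\xi'_{\lfloor N\cdot\rfloor}/x$ converges in law.

Let $\tau_\eta$ be the exit time of $\xi$ from $(\eta x,x/\eta)$. It follows that, for all but countably many $\eta$, $\tau_\eta/N$ converges in law to a variable $I_\eta$ with values in $(0,\infty]$. These variables increase stochastically as $\eta\downarrow0$. We have $\tau_\eta\le T$ for large $x$. By Lemma 3, $T/N$ is tight and, for each $\delta>0$,
$$\limsup_{x\to\infty}\mathbf P_x(T-\tau_\eta>\delta N)\le\eta^s+C(\eta/\delta)^s.$$
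Letting $\eta\downarrow0$ proves the lemma [5, Theorem 3.2]. ∎

Let $I^R$ and $I^H$ be independent variables with the two limit laws. By Lemma 1, $R_n/a_n$ converges in law to $1/I^H$.

Put $\hat G_N(r)=\sum_{k\ge0}e^{-k/N}u_k(r)$. By the strong Markov property and Lemma 3,
$$\mathbf E_y[e^{-T/N}]\,\hat G_N(z)\le\hat G_N(y)\le\mathbf E_y[e^{-T/N}]\,\hat G_N(0)+Cy^s.$$
By (7) with $m=1$, $\hat G_N(0)-\hat G_N(z)$ is bounded. By (21), $a_N^s=o(\hat G_N(0))$. So Lemma 8 gives
$$\hat G_N(ra_N)/\hat G_N(0)\to\mathbf Ee^{-rI^R},\qquad r>0.$$
By monotonicity the convergence is locally uniform. The Markov property at time $\lfloor Nt\rfloor$ now yields
$$\frac1{\hat G_N(0)}\sum_{k\ge\lfloor Nt\rfloor}e^{-k/N}u_k\to\Theta(t):=e^{-t}\,\mathbf E\exp(-tI^R/I^H).$$
The function $\Theta$ is smooth on $(0,\infty)$, with $\Theta'<0$. Since $e^{-k/N}u_k$ is nonincreasing in $k$, taking difference quotients gives
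$$Ne^{-t}u_{\lfloor Nt\rfloor}/\hat G_N(0)\to-\Theta'(t),\qquad t>0.$$
So $u_{\lfloor Nt\rfloor}/u_N$ has a positive finite limit for every $t>0$. Hence $u_n$ is regularly varying, and Theorem 1(b) is proved. ∎

### 4.4. Justification of Remark 1 and Example 1

Let $b_0(x)=\mathbf E[X]_x$. By (6),
$$0\le b_0(x)-b(x)\le\mathbf E[\phi(x)-(x-X)^+].$$
If $\mathbf EX=0$ and $p\ne q$, then $b_0\sim(q-p)l^*$ and $l^*/L\to\infty$. In particular, $p>q$ forces $\gamma=-\infty$.

*Remark 1.* By [9, Lemma 2.1],
$$\frac1{1-f(s)}\le\frac1{f'(1)(1-s)}+\frac{f''(1)}{f'(1)^2}.$$
Since $f''(1)\le af'(1)+f'(1)^2\zeta$, this gives
$$\phi(r)-(r-X)^+\le\log\big(1+ae^{-r}+\zeta e^{-(r-X)^+}\big),\qquad Y\le\log(1+a+\zeta).$$
So the hypotheses of [8] imply $\mathbf EY^{1+\beta}<\infty$, and hence Condition T. On $\{X\le x/2,\ \zeta\le e^{x/4}\}$ we have $\phi(x)-(x-X)^+\le Ce^{-x/4}$. Hölder's inequality on the complement gives $b=b_0+O(x^{-c})$. Thus $b\sim(q-p)l^*$.

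Let $p>q$. Then $\log\Phi(x)\sim\frac p{p-q}\log(1/l^*(x))\to\infty$. Condition C of [8] states that $\sum_j1/\Lambda(g(j))<\infty$ for some $g(j)=e^{o(j)}$. Here $\Lambda$ is increasing and, by [8, Remark 1], $\log\Lambda(n)\sim\frac p{p-q}\log(1/l^*(|h_n|))$ for a sequence $|h_n|$ which is regularly varying with index 1. It follows that $\Lambda(n)/\log n\to\infty$, and hence $\Phi(x)\ge(\log x)^{1-o(1)}$.

On $\{X>x\}$ we have $\phi(x)\le Y$. Since $\mathbf E\zeta^\beta<\infty$, we have $\mathbf P(Y>C\log x)=O(x^{-3})$ for a large $C$. Finally, $\Phi(C\log x)=(\log x)^{o(1)}$. This proves (5) with $c_1=1/2$, and Condition J follows.

*Example 1.* A law for $V$ exists, because the size-biased law of $\log V$ can be any law on $[0,\infty)$. We have
$$\phi(r)=\omega(r-X),\qquad \omega(y)=-\log\mathbf E[1-\exp(-Ve^{-y})].$$
So $Y\le\omega(0)$. Given $X>x$, the variable $\phi(x)$ is bounded by $\omega(0)$ and tends to $\omega(-\infty)$ in probability. Conditions T and J and the bound (5) therefore hold.

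Using $1-u/2\le(1-e^{-u})/u\le\min(1,1/u)$, we get, for large $y$,
$$e^{-\varrho(y-\sqrt y)}(1-e^{-\sqrt y})\le e^{y-\omega(y)}\le e^{-\varrho(y+\sqrt y)}+e^{-\sqrt y}.$$
Hence $\omega(y)=y+\varrho(y)+O(y^{-1/2})$. Splitting according to whether $|X|\le\sqrt x$ gives
$$b(x)=(q-p)(\log x)^{-\alpha}-\varrho(x)+O(x^{-1/2}).$$
For the second choice of $\varrho$, this gives $b/L\to\gamma$.

For $\varrho(y)=c(\log y)^{-\alpha}$ with $c\ne q-p$, we have $L/|b|=O(1/\log x)$, so Theorem 2 applies.

- If $c<q-p$, then $\kappa(x)=q\lambda(x)(1+O(1/x))$ and $\Phi(x)\sim C(\log x)^{\alpha q/(q-p-c)}$.
- If $c>q-p$ and $p>0$, then $\Phi(x)\sim C(\log x)^{\alpha p/(c+p-q)}$. Also $x_n\sim(c+p-q)n(\log n)^{-\alpha}$, so that $\kappa(x_n)\sim C/(n\log n)$.

The stated equivalents follow.
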